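\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Optimal decay rates of unbounded $C_0$-semigroups\\ under arbitrary resolvent growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the slowest possible decay of $\|T(t)(1+A)^{-\tau}\|$ for a $C_0$-semigroup, not assumed to be bounded, whose resolvent is dominated on a half-plane by a non-decreasing function $M$. We obtain matching upper and lower bounds for every $\tau>0$ and every $M$ of at most polynomial growth, on Hilbert spaces, on spaces with Fourier type $p$, and on general Banach spaces. No regularity of $M$ is required, and no constant is lost in the time scale. This improves results of Santana and Carvalho and of Deng, Rozendaal and Veraar. As consequences we obtain a necessary and sufficient condition on $M$ for decay, the exact rates at the critical value of $\tau$, and the exact rates under logarithmic resolvent growth.
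\end{abstract}

\section{Introduction}

\subsection{Historical background}

Let $-A$ generate a $C_0$-semigroup $(T(t))_{t\ge0}$ on a complex Banach space $X$. The long-time behavior of the solutions of
\[
u'(t)+Au(t)=0,\qquad u(0)=x,
\]
with smooth initial data is governed by $\|T(t)(1+A)^{-\tau}\|$, $\tau>0$. In applications one usually has access only to the resolvent. One therefore asks how much decay follows from an estimate
\begin{equation}\label{hyp}
\overline{\C_+}\subset\rho(-A),\qquad \|(z+A)^{-1}\|\le M(|z|)\quad(\re z\ge0),
\end{equation}
where $M$ is non-decreasing.

For bounded semigroups, Batty and Duyckaerts \cite{BD} obtained a rate for every $M$. On Hilbert spaces, optimal rates were found by Borichev and Tomilov \cite{BT} for polynomial $M$, by Batty, Chill and Tomilov \cite{BCT} for a class of regularly varying $M$, and by Rozendaal, Seifert and Stahn \cite{RSS} for $M$ of positive increase.

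When boundedness is not assumed, the geometry of $X$ affects the required smoothness. If $X$ has Fourier type $p\in[1,2]$, we set
\[
\frac1r=\frac1p-\frac1{p'},\qquad \sigma=\tau-\frac1r .
\]
For constant $M$, exponential decay holds with $\tau=0$ on Hilbert spaces, by the Gearhart--Pr\"uss theorem, and with $\tau=1/r$ in general, by a theorem of Weis and Wrobel \cite{WW}. Explicit Hilbert space estimates with the exact exponent $e^{-t/M}$ are due to Wei \cite{Wei} and to Helffer and Sj\"ostrand \cite{HS}. Polynomial $M$ was treated by B\'atkai, Engel, Pr\"uss and Schnaubelt \cite{BEPS} and by Rozendaal and Veraar \cite{RV}. The latter work was refined by Santana and Carvalho.

\begin{theorem}[\cite{SC1}]\label{thmSC}
Let $X$ have Fourier type $p$, and assume \eqref{hyp} with $M(s)=C(1+s)^\beta\log(2+s)^b$, where $\beta>0$ and $b\ge0$. If $\sigma>\beta$, then for each $\delta>0$,
\[
\|T(t)(1+A)^{-\tau}\|=O\Big(t^{1-\sigma/\beta}\log(t)^{\frac{b\sigma}{\beta}+\frac{1+\delta}{r}}\Big),\qquad t\to\infty .
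\]
\end{theorem}

The factor $\log(t)^{(1+\delta)/r}$ was later removed, by Deng, Rozendaal and Veraar for $b=0$ and then by Santana and Carvalho in the following generality.

\begin{theorem}[\cite{DRV,SC2}]\label{thmDRV}
Let $X$ have Fourier type $p$, and assume \eqref{hyp} with $M(s)=C(1+s)^\beta\ell(1+s)$, where $\beta>0$ and $\ell$ is monotone and slowly varying. If $\sigma>\beta$, then
\[
\|T(t)(1+A)^{-\tau}\|=O\big(t^{1-\sigma/\beta}\ell(t^{1/\beta})^{\sigma/\beta}\big),\qquad t\to\infty .
\]
\end{theorem}

These theorems require $M$ to vary regularly with positive index, and they exclude the critical case $\sigma=\beta$. In that case, for $M(s)=C(1+s)^\beta$ and $p<2$, it is left open in \cite{DRV} whether $T(t)(1+A)^{-\tau}$ must be bounded. The optimality statements recorded there concern the case $p=2$, $\tau=\beta$, and the limit $\beta\to0$.

\subsection{Main results}

We call $M:[0,\infty)\to[1,\infty)$ \emph{admissible} if it is non-decreasing and $M(s)=O(s^N)$ for some $N$. The normalization $M\ge1$ can be achieved by rescaling time. Polynomial growth is necessary for decay, by Corollary~\ref{corcrit} below.

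We consider the following classes of spaces. To each we attach an exponent $r$ and functions $\Lambda_\kappa$, $\kappa>0$.
\[
\begin{array}{lll}
\text{class} & r & \Lambda_\kappa(u)\\ \hline
\text{(B) all Banach spaces }(p=1) & 1 & (1+u)^{1/2}\\[2pt]
\text{(F$_p$) spaces with Fourier type }p\in(1,2]\quad & (1/p-1/p')^{-1}\quad & (1+u)^{1/(2r)}\log(e+u)^\kappa\\[2pt]
\text{(H) Hilbert spaces }(p=2) & \infty & 1
\end{array}
\]
For $t\ge1$, define
\begin{equation}\label{Phi}
\Phi_\kappa(t)=\Big\|\,s\mapsto (1+s)^{-\tau}M(s)\,\Lambda_\kappa\Big(\frac{t}{M(s)}\Big)\,e^{-t/M(s)}\Big\|_{L^r(0,\,e^{\kappa t})}.
\end{equation}

\begin{theorem}\label{main}
Let $M$ be admissible, let $\tau>0$, and fix one of the classes above.
\begin{enumerate}
\item[(a)] If $X$ belongs to the class and $-A$ generates a $C_0$-semigroup on $X$ satisfying \eqref{hyp}, then there exist $\kappa,C>0$ such that
\[
\|T(t)(1+A)^{-\tau}\|\le C\,\Phi_\kappa(t)\qquad(t\ge1).
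\]
\item[(b)] For each $\kappa>0$ there exist a space $X$ in the class, a $C_0$-semigroup on $X$ satisfying \eqref{hyp}, and $c>0$ such that
\[
\|T(t)(1+A)^{-\tau}\|\ge c\,\Phi_\kappa(t)\qquad(t\ge1).
\]
\end{enumerate}
\end{theorem}

Thus a function dominates $\|T(t)(1+A)^{-\tau}\|$, up to a constant, for each semigroup under consideration if and only if it dominates each $\Phi_\kappa$ up to a constant. We first specialize to the scale of Theorem~\ref{thmSC}, where $\kappa$ only affects the constants in the decaying and critical cases.

\begin{corollary}\label{corpol}
Let $M$ be admissible with $M(s)\asymp(1+s)^\beta\log(2+s)^b$, where $\beta>0$ and $b\in\R$. For each $\kappa>0$, as $t\to\infty$,
\[
\Phi_\kappa(t)\asymp
\begin{cases}
t^{1-\sigma/\beta}\log(t)^{b\sigma/\beta}, & \sigma>\beta,\\
\log(t)^{b+1/r}, & \sigma=\beta,\ b<-1/r,\\
\log(t)^{1/r}, & \sigma=\beta,\ b=-1/r,\\
t^{b+1/r}, & \sigma=\beta,\ b>-1/r.
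\end{cases}
\]
Each of these rates holds for all semigroups in the class satisfying \eqref{hyp}, and is attained by one of them. If $\sigma<\beta$, exponential growth can occur.
\end{corollary}

The upper bound in the first line is that of Theorem~\ref{thmDRV}. With $b=0$, the last line answers the question from \cite{DRV} negatively for every $p<2$: the norm can grow like $t^{1/r}$.

\begin{corollary}\label{corcrit}
Let $M:[0,\infty)\to[1,\infty)$ be any non-decreasing function, and let $\tau>1/r$. Then $\|T(t)(1+A)^{-\tau}\|\to0$ for every semigroup in the class satisfying \eqref{hyp} if and only if
\begin{equation}\label{crit}
\lim_{x\to\infty}\|s\mapsto s^{-\tau}M(s)\|_{L^r(x,\,e^x)}=0 .
\end{equation}
\end{corollary}

\begin{corollary}\label{corlog}
Let $M(s)=c_0\log(e+s)^b$ with $c_0\ge1$ and $b>0$, and let $\sigma>0$. Set $x_t=(bt/(c_0\sigma))^{1/(b+1)}$. Then, as $t\to\infty$,
\[
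\Phi_\kappa(t)\asymp x_t^{\,b+1/(2r)}\Lambda_\kappa(x_t)\exp\big(-(1+1/b)\sigma x_t\big).
\]
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The exponent in Corollary~\ref{corlog} is of order $\tau^{b/(b+1)}$ for large $\tau$. Hence the bounds for logarithmic growth in Subsection~3.1 of the arXiv version of \cite{SC1}, whose exponents are linear in $\tau$, cannot hold for all $\tau$.
\item The class (F$_2$) consists of the spaces isomorphic to a Hilbert space. Its rate can differ from that of (H), since \eqref{hyp} contains no unspecified constant.
\item The space in Theorem~\ref{main}(b) is constructed together with the semigroup. We make no claim about lower bounds on a prescribed space, and we do not treat singularities of the resolvent at zero.
\end{enumerate}
\end{remark}

Several ideas in the proof come from earlier work. Combining the resolvent identity with the Hausdorff--Young inequality is standard in this subject; see \cite{WW,RV}. The iteration behind Proposition~\ref{key} is modeled on work on strongly Kreiss bounded operators by Cohen, Cuny, Eisner and Lin \cite{CCEL}, Arnold and Cuny \cite{AC}, and Deng, Lorist and Veraar \cite{DLV}. Factors like $\Lambda_\kappa$ occur in those papers, and logarithmic lower bounds occur in \cite{CCEL}. Our examples are sums of blocks placed at high frequencies, as in \cite{Wr}. Their norms incorporate the resolvent, as in \cite{BT} and in Feller's renorming argument. The Hilbert space example uses a Riccati equation, as do the estimates in \cite{HS}.

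Section~\ref{prelim} fixes notation. Sections~\ref{upper} and~\ref{lower} prove the two parts of Theorem~\ref{main}, and Section~\ref{cors} proves the corollaries. The Appendix contains the proof of Proposition~\ref{key}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We write $\C_+=\{\re z>0\}$ and $R(z)=(z+A)^{-1}$. Under \eqref{hyp} the operator $1+A$ is sectorial and invertible; see \cite{Haase} for fractional powers. The notation $f\lesssim g$ means $f\le Cg$, with $C$ independent of time, of the running indices and of the vectors involved. We write $f\asymp g$ if $f\lesssim g\lesssim f$.

\subsection{The rate function}

Set $G_\kappa(u)=u^{-1}\Lambda_\kappa(u)e^{-u}$. The function in \eqref{Phi} is then $(1+s)^{-\tau}\,tG_\kappa(t/M(s))$. Since $\Lambda_\kappa(u+d)\lesssim\Lambda_\kappa(u)\Lambda_\kappa(d)$ and $1\le\Lambda_\kappa(d)\lesssim e^{d/2}$, we have
\begin{align}
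G_\kappa(u+d)&\lesssim e^{-d/2}G_\kappa(u) &&(u>0,\ d\ge0),\label{G1}\\
e^{-t}\le tG_\kappa(t/m)&\lesssim m\,e^{-t/(2m)} &&(m\ge1).\label{G2}
\end{align}
In particular $\Phi_\kappa(t)\gtrsim e^{-t}$. Moreover $\Phi_\kappa$ increases with $\kappa$, and $\Phi_\kappa(t)\le e\,\Phi_\kappa(\lceil t\rceil)$.

\subsection{Fourier type}

A space $X$ has Fourier type $p\in[1,2]$ if the Fourier transform is bounded from $L^p(\R;X)$ to $L^{p'}(\R;X)$. We use the following facts; see \cite[Section~2.4]{HNVW}.
\begin{itemize}
\item Every space has Fourier type $1$, and Hilbert spaces have Fourier type $2$.
\item Fourier type $p$ passes to duals, and to $\ell^2$-sums when the constants are uniformly bounded.
\item If $X_2$ has Fourier type $2$, then the complex interpolation space $[X_1,X_2]_\vartheta$ has Fourier type $p$, where $\vartheta=2/p'$. The constant depends only on $p$ and on the constant of $X_2$.
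\end{itemize}
Applying the definition to $\sum_l \mathbf 1_{[l,l+1]}y_l$ gives, for finite sums,
\begin{equation}\label{HY}
\Big\|\sum_l e^{-il\,\cdot}\,y_l\Big\|_{L^{p'}(-\pi,\pi;X)}\lesssim\Big(\sum_l\|y_l\|^p\Big)^{1/p}.
\end{equation}

\section{Singularity at infinity: upper bounds}\label{upper}

Throughout this section $M$ is admissible, \eqref{hyp} holds, $X$ has Fourier type $p$, and $t\ge1$.

\subsection{Reduction to a contour integral}

Fix $K\ge1$, $\omega\ge0$ and $N\in\N$ such that $\|T(s)\|\le Ke^{\omega s}$ and $M(s)\lesssim(1+s)^N$. Set
\[
w=\omega+4K,\quad L=2N+4,\quad a=4w(\tau+L),\quad \tau_0=\min\{\tau,1\},\quad \kappa_0=\frac{\omega+1}{\tau_0},\quad S=e^{\kappa_0t},
\]
\[
h(z)=(a-z)^{-\tau}\Big(\frac{S}{S+a-z}\Big)^L,\qquad h_0(s)=(1+s)^{-\tau}(1+s/S)^{-L},\qquad Q(z)=R(z+2w).
\]
On the strip $\Sigma=\{|\re z|\le w+2\}$ we have
\begin{equation}\label{hprop}
\|Q(z)\|\le K,\qquad |h(z)|\asymp h_0(|\im z|),\qquad |h'(z)/h(z)|\le \frac1{2w}.
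\end{equation}
Also $h_0(s)\le(1+d)^{\tau+L}h_0(s+d)$ for $d\ge0$. For $s\ge S^2$ we have $h_0(s)M(s)\lesssim s^{-2}$. Since $S^{-2}\le e^{-t}$, it follows from \eqref{G2} that
\begin{equation}\label{tail}
\big\|h_0\cdot tG_\kappa(t/M)\big\|_{L^r(0,\infty)}\lesssim\Phi_\kappa(t)\qquad\text{if }\kappa\ge2\kappa_0 .
\end{equation}

For $x\in X$ and $y\in X^*$, define
\[
H(z)=h(z)\langle Q(z)R(z)Q(z)x,y\rangle,\qquad I(x,y)=\int_{\re z=w}e^{zt}H(z)\,dz,
\]
and set $x_k=Q(ik)x$ and $y_k=Q(ik)^*y$ for $k\in\Z$.

\begin{lemma}\label{reduce}
One has $\|T(t)(1+A)^{-\tau}\|\lesssim e^{-t}+\sup\{|I(x,y)|:\|x\|,\|y\|\le1\}$. Moreover,
\begin{equation}\label{lp}
\big\|(\|x_k\|)_k\big\|_{\ell^{p'}}\lesssim\|x\|,\qquad \big\|(\|y_k\|)_k\big\|_{\ell^{p'}}\lesssim\|y\|.
\end{equation}
\end{lemma}

\begin{proof}
Put $A_a=a+A$. Since $A_a^\tau(1+A)^{-\tau}$ is bounded, we may replace $(1+A)^{-\tau}$ by $A_a^{-\tau}$. We have $\|S(S+A_a)^{-1}\|\le K$, and the moment inequality gives $\|A_a^{1-\tau_0}(S+A_a)^{-1}\|\lesssim S^{-\tau_0}$. Hence
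\[
h(-A)=A_a^{-\tau}\big(S(S+A_a)^{-1}\big)^L
\]
satisfies $\|A_a^{-\tau}-h(-A)\|\lesssim S^{-\tau_0}$. Therefore $\|T(t)(A_a^{-\tau}-h(-A))\|\lesssim e^{-t}$.

For $\re z<a$ we have $h(z)=\int_0^\infty e^{zu}q(u)\,du$, where $q\ge0$ is a multiple of a convolution of gamma densities and $\int q=h(0)\le1$. Correspondingly, $h(-A)=\int_0^\infty q(u)T(u)\,du$. If $f$ is strongly continuous, $\|f(u)\|\lesssim e^{\omega u}$, and $\mathcal Lf$ is its Laplace transform, then Fubini's theorem and Fourier inversion give
\[
\frac1{2\pi i}\int_{\re z=w}e^{zt}h(z)\,\mathcal Lf(z)\,dz=\int_0^\infty q(u)f(t+u)\,du .
\]
For $f=T$ the right side is $T(t)h(-A)$. By the resolvent identity,
\[
R=Q+2wQ^2+4w^2QRQ .
\]
Here $Q+2wQ^2$ is the Laplace transform of $(1+2wu)e^{-2wu}T(u)$, whose norm is $\lesssim e^{-u}$. This part contributes $O(e^{-t})$, which proves the first assertion.

For a finitely supported sequence $(v_k)$ in $X$, \eqref{HY} gives
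\[
\Big|\sum_k\langle v_k,y_k\rangle\Big|=\Big|\int_0^\infty e^{-2wu}\Big\langle T(u)\sum_ke^{-iku}v_k,\,y\Big\rangle du\Big|\lesssim\|y\|\Big(\sum_k\|v_k\|^p\Big)^{1/p}.
\]
This proves the bound for $(y_k)$. The bound for $(x_k)$ follows in the same way from \eqref{HY} in $X^*$.
\end{proof}

\subsection{Spaces with Fourier type $p$}

The next result says that, on average, high powers of the resolvent are smaller than the trivial bound. It is proved in the Appendix.

\begin{proposition}\label{key}
Let $Y$ have Fourier type $p\in(1,2]$. There exist $C,\kappa_1>0$, depending only on $p$ and $Y$, with the following property. Let $U$ be an $\mathcal L(Y)$-valued function, holomorphic near $\mathcal R=[\frac12,\frac32]+i[-\frac12,\frac32]$, such that
\[
U(\zeta)-U(\zeta')=(\zeta'-\zeta)U(\zeta)U(\zeta'),\qquad \|U(\zeta)\|\le\frac1{\re\zeta}\qquad(\zeta,\zeta'\in\mathcal R).
\]
Then, for all $n\in\N$ and $y\in Y$,
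\[
\Big(\int_0^1\|U(1+i\xi)^ny\|^2\,d\xi\Big)^{1/2}\le C\,n^{-1/(2p')}\log(e+n)^{\kappa_1}\|y\|.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}(a) for the classes \textup{(B)} and \textup{(F$_p$)}]
Take $\kappa\ge2\kappa_0$. In case (F$_p$), also take $\kappa\ge2\kappa_1$, where $\kappa_1$ is valid for both $X$ and $X^*$.

\step{Step 1: the contour.} Set
\[
\nu(\xi)=\frac12\inf_{\eta\in\R}\Big(\frac t{M(|\eta|)}+|\xi-\eta|\Big),\qquad \eps(\xi)=\frac{\nu(\xi)}t,\qquad z(\xi)=i\xi-\eps(\xi).
\]
Then $\nu$ is $\frac12$-Lipschitz and $0<2\eps(\xi)\le1/M(|\xi|)\le1$. By a Neumann series,
\begin{equation}\label{neu}
\|R(i\xi-c)\|\le\frac1{M(|\xi|)^{-1}-c}\le\frac1{2\eps(\xi)-c}\qquad(0\le c<2\eps(\xi)).
\end{equation}
In particular $D(\xi)=\eps(\xi)R(z(\xi))$ is a contraction. Also $\|R(z)\|\le2M(|z|)$ on and to the right of the curve $z(\cdot)$, so we may move the contour in $I(x,y)$ to this curve.

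Let $\xi\in J_k=[k,k+1]$. By the resolvent identity,
\[
H(z)=\langle\Theta(z)R(z)x_k,y_k\rangle,\qquad \Theta(z)=h(z)\big(1+(ik-z)Q(z)\big)^2 .
\]
On the disc of radius $1$ about $z(\xi)$ we have $\|\Theta\|\lesssim h_0(|k|)$. So the Taylor coefficients $\Theta_l$ of $\Theta$ at $z(\xi)$ satisfy $\|\Theta_l\|\lesssim h_0(|k|)$, uniformly in $l$. They commute with $D=D(\xi)$, and
\[
\frac{H^{(n)}(z(\xi))}{n!}=\eps^{-n-1}\sum_{l=0}^n(-1)^{n-l}\eps^l\langle\Theta_lD^{n+1-l}x_k,y_k\rangle .
\]
Put $m=\lfloor n/4\rfloor$. We treat $l\le n/2$ and $l>n/2$ separately and use $\eps\le\frac12$, obtaining
\begin{equation}\label{der}
|H^{(n)}(z(\xi))|\lesssim h_0(|k|)\,n!\,\eps^{-n-1}\,P_n(\xi),
\end{equation}
where
\[
P_n(\xi)=\|D^mx_k\|\,\|(D^*)^my_k\|+2^{-n/2}\|x_k\|\|y_k\| .
\]

\step{Step 2: integration by parts.} We integrate by parts about $\nu(\xi)$ times at the frequency $\xi$. Let $\theta_0=1$ and $\theta_n=\min\{1,(\nu-n)_+\}$ for $n\ge1$, and set
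\[
I_n=\int_\R e^{zt}\theta_nH^{(n)}(z)z'\,d\xi,\qquad z=z(\xi).
\]
Then $I_0=I(x,y)$, and $I_n=0$ for $n\ge t$. On the support of $\theta_n$, $n\ge1$, we have $\eps\ge1/t$. So \eqref{der} justifies the integration by parts that gives
\[
I_n=\int_\R e^{zt}\Big((\theta_n-\theta_{n+1})z'-\frac{\theta_{n+1}'}t\Big)H^{(n)}(z)\,d\xi-\frac{I_{n+1}}t .
\]
The bracket is bounded by an absolute constant, and it vanishes almost everywhere outside $\{n\le\nu\le n+2\}$. On that set, Stirling's formula gives
\[
|e^{zt}|\,t^{-n}n!\,\eps^{-n-1}=\frac t\nu\,e^{-\nu}\,\frac{n!}{\nu^n}\lesssim\frac t\nu(1+\nu)^{1/2}e^{-2\nu}.
\]
Consequently,
\begin{equation}\label{afterparts}
|I(x,y)|\lesssim\sum_kh_0(|k|)\int_{J_k}\frac t\nu(1+\nu)^{1/2}e^{-2\nu}\sum_{n\ge0:\ n\le\nu(\xi)\le n+2}P_n(\xi)\,d\xi .
\end{equation}

\step{Step 3: one unit interval.} We claim that the integral over $J_k$ in \eqref{afterparts} is
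\begin{equation}\label{unit}
\lesssim\|x_k\|\|y_k\|\sup_{\xi\in J_k}tG_\kappa(2\nu(\xi)).
\end{equation}
In case (B), and also when $\nu(k)<10$, this follows from $P_n\le2\|x_k\|\|y_k\|$.

In the remaining case put $\eps_k=(\nu(k)-1)/t$, so that $\eps\ge\eps_k$ on $[k-2,k+2]$. For $\xi_1\in J_k$, \eqref{neu} shows that
\[
U(\zeta)=\eps_kR\big(\eps_k(\zeta-2)+i\xi_1\big)
\]
satisfies the hypotheses of Proposition~\ref{key}, and so does $U(\cdot)^*$ on $X^*$. Cover $J_k$ by at most $2/\eps_k$ intervals $[\xi_1,\xi_1+\eps_k]$. With $D_k(\xi)=\eps_kR(i\xi-\eps_k)$, the Cauchy--Schwarz inequality gives, for $m\ge1$,
\[
\int_{J_k}\|D_k(\xi)^mx_k\|\,\|(D_k(\xi)^*)^my_k\|\,d\xi\lesssim m^{-1/p'}\log(e+m)^{2\kappa_1}\|x_k\|\|y_k\| .
\]
On $J_k$ we have $0\le\eps-\eps_k\le2/t$ and
\[
D=\frac{\eps+(\eps-\eps_k)D}{\eps_k}\,D_k .
\]
The first factor commutes with $D_k$ and has norm at most $1+4/(\nu(k)-1)$. Only boundedly many $n$ occur on $J_k$, and for each of them $1\le m\asymp\nu(k)$. We may therefore replace $D_k$ by $D$ in the integral estimate, so that
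\[
\int_{J_k}P_n\,d\xi\lesssim\nu(k)^{-1/p'}\log(e+\nu(k))^{\kappa}\|x_k\|\|y_k\| .
\]
Since $\frac12-\frac1{p'}=\frac1{2r}$, the claim \eqref{unit} follows.

\step{Step 4: summation.} For $\xi\in J_k$ we have $2\nu(\xi)\ge\min_{l\in\N\cup\{0\}}\big(t/M(|k|+l+2)+l\big)$. By \eqref{G1},
\[
\sup_{J_k}G_\kappa(2\nu)\lesssim\sum_{l\ge0}e^{-l/2}G_\kappa\Big(\frac t{M(|k|+l+2)}\Big).
\]
Compare the $k$-th term with the values at $s\in[|k|+l+2,|k|+l+3]$. By \eqref{G1} and \eqref{tail},
\[
\Big\|\Big(h_0(|k|)\,tG_\kappa\Big(\frac t{M(|k|+l+2)}\Big)\Big)_k\Big\|_{\ell^r}\lesssim(l+4)^{\tau+L}\Phi_\kappa(t).
\]
Since $1/r+2/p'=1$, H\"older's inequality and \eqref{lp} yield $|I(x,y)|\lesssim\Phi_\kappa(t)\|x\|\|y\|$. Lemma~\ref{reduce} completes the proof.
\end{proof}

\subsection{Hilbert spaces}

Here we remove the factor $\Lambda_\kappa$ by a positivity argument. We write $(\cdot\,|\,\cdot)$ for the inner product, take $y\in X$, and let $*$ denote the Hilbert space adjoint.

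We use the principal branch $W$ of the Lambert function \cite{Lambert}. It is holomorphic off $(-\infty,-1/e]$ and positive on $(0,\infty)$, and it satisfies $W(u)e^{W(u)}=u$ and $|\im W|<\pi$. It maps $\C_+$ into $\C_+$, since $\re(ive^{iv})\le0$ for real $|v|<\pi$.

\begin{proof}[Proof of Theorem~\ref{main}(a) for the class \textup{(H)}]
\mbox{}

\step{Step 1: a change of variable.} Let $\Sigma_0=\{|\re z|\le w\}$, and let $F(z)=(h(z)h(-z))^{1/2}$ be the branch with $F(i\xi)=|h(i\xi)|$. By \eqref{hprop}, $|F'/F|\le1/(2w)$ on $\Sigma_0$, so $|\arg F|\le\frac12$ there. Put
\[
P=2\sup_{\xi\in\R}F(i\xi)M(|\xi|)e^{-t/M(|\xi|)},\qquad \psi(z)=\frac1tW\Big(\frac{tF(z)}P\Big),\qquad\phi(z)=z-\psi(z).
\]
By \eqref{tail} and the monotonicity of $M$, we have $P\lesssim\Phi_{2\kappa_0}(t)$. Also $\psi e^{t\psi}=F/P$.

On the imaginary axis, $\vartheta=M(|\xi|)\psi(i\xi)>0$ satisfies $\vartheta e^{-(1-\vartheta)t/M(|\xi|)}\le\frac12$. Hence $\vartheta<1$ and $\vartheta e^{-(1-\vartheta)t}\le\frac12$. It follows that $\vartheta\le\vartheta_t$ for some $\vartheta_t<1$ independent of $\xi$. Next,
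\[
\frac{\psi'}\psi=\frac{F'/F}{1+t\psi},\qquad\re\psi>0,
\]
so $|\psi'/\psi|\le1/(2w)$. Therefore $|\psi|\le2$ and $|\psi'|\le1$ on $\Sigma_0$, and $\phi(\Sigma_0)\subset\Sigma$.

We now have $\|\psi R\|\le\vartheta_t$ on $\re z=0$ and $\|\psi R\|\le2K/(w-\omega)=\frac12$ on $\re z=w$. By the Phragm\'en--Lindel\"of theorem, $\|\psi R\|\le\max\{\vartheta_t,\frac12\}<1$ between these lines. For $0\le\re z\le w$ it follows that $\phi(z)\in\rho(-A)$, and that
\[
V(z)=\big(1+\psi(z)R(z)\big)\big(1-\psi(z)R(z)\big)^{-1}=1+2\psi(z)R(\phi(z))
\]
is holomorphic and bounded for fixed $t$. As the Cayley transform of a contraction, it satisfies $V+V^*\ge0$. On $\re z=w$ we have $\|V\|\le3$.

\step{Step 2: rewriting the integral.} The function $H$ is holomorphic and $O(|z|^{-2})$ on $|\re z-w|\le2$. So we may replace the line $\re z=w$ in $I(x,y)$ by its image under $\phi$. Since
\[
e^{t\phi}R(\phi)=e^{tz}\frac P{2F}(V-1),
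\]
we obtain
\begin{equation}\label{IH}
I(x,y)=\frac P2\int_{\re z=w}e^{tz}g(z)\big((V(z)-1)f_1(z)\,\big|\,f_2(-\bar z)\big)\,dz,
\end{equation}
where
\[
g=\frac{\phi'\,h(\phi)}F,\qquad f_1(z)=Q(\phi(z))x,\qquad f_2(z)=Q(\phi(-\bar z))^*y .
\]
These three functions are holomorphic on $\Sigma_0$, and $|g|\lesssim1$ by \eqref{hprop}. For $k=\lfloor\im z\rfloor$, the resolvent identity gives $\|f_1(z)\|\lesssim\|x_k\|$ and $\|f_2(z)\|\lesssim\|y_k\|$.

Let $\|x\|,\|y\|\le1$. By \eqref{lp}, the $L^2$-norms of $f_1$ and $f_2$ on vertical lines are $\lesssim1$, and both functions tend to zero uniformly as $|\im z|\to\infty$. This justifies all the contour shifts below.

\step{Step 3: positivity.} Move the line in \eqref{IH} to $i\R$, and there write $V-1=(V+V^*)-(V^*+1)$.

The function $V^*+1$ extends holomorphically to $-w\le\re z\le0$ as $V(-\bar z)^*+1$. Moving its integral to $\re z=-w$, where $\|V(-\bar z)^*+1\|\le4$, shows that this integral is $O(1)$.

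By positivity and the Cauchy--Schwarz inequality, the integral involving $V+V^*$ is at most a constant times
\[
\prod_{j=1,2}\Big(\re\int_\R\big(V(i\xi)f_j(i\xi)\,\big|\,f_j(i\xi)\big)\,d\xi\Big)^{1/2}.
\]
The function $z\mapsto(V(z)f_j(z)\,|\,f_j(-\bar z))$ is holomorphic. So the inner integral equals
\[
\int_\R\big(V(w+i\xi)f_j(w+i\xi)\,\big|\,f_j(-w+i\xi)\big)\,d\xi=O(1).
\]
Thus $|I(x,y)|\lesssim P\lesssim\Phi_{2\kappa_0}(t)$, and Lemma~\ref{reduce} applies.
\end{proof}

\section{Singularity at infinity: lower bounds}\label{lower}

We may assume that $\kappa\ge1$. Theorem~\ref{main}(b) will follow from a construction adapted to a single time $n$.

\begin{proposition}\label{single}
Fix a class, an admissible $M$, and $\kappa\ge1$. There exists $C_0>0$ with the following property. For each $n\in\N$ there are a space $X_n$ in the class, with Fourier type constant bounded independently of $n$, and $A_n\in\mathcal L(X_n)$, such that
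\begin{enumerate}
\item[(i)] $\|e^{-tA_n}\|\le e^{C_0t}$ for $t\ge0$;
\item[(ii)] $z+A_n$ is invertible and $\|(z+A_n)^{-1}\|\le M(|\im z|)$ for $\re z\ge0$;
\item[(iii)] $\|e^{-nA_n}(1+A_n)^{-\tau}\|\gtrsim\Phi_\kappa(n)$.
\end{enumerate}
\end{proposition}

\subsection{The operator and the weights}

Let $M(s)\lesssim(1+s)^N$. The integer $j_0\ge1$ will be fixed after Lemma~\ref{mult}. The index $j$ runs over the integers with $j_0\le j\le j_0+2\kappa n$. Put $M_j=M(2^j)$ and $\delta_j=1/M_j\le1$.

Let $E_j$ be the space of Schwartz functions whose Fourier transform is supported in $[2^{j+1},2^{j+2}]$, and let $E=\prod_jE_j$. On $E$ define
\[
A_nv=(v_j'+\delta_jv_j)_j,\qquad T_n(t)v=\big(e^{-\delta_jt}v_j(\cdot-t)\big)_j .
\]
For $\re z\ge0$, the inverse $R_n(z)$ of $z+A_n$ acts on $E_j$ by convolution with $e^{-(z+\delta_j)s}\mathbf 1_{s>0}$. Each $X_n$ will be obtained by completing $E$.

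Set
\[
g_j(s)=(1+|s|)^{-2}\exp\big(-2\kappa(N+2)\min\{|s|,j\}\big),\qquad \theta_j(s)=\frac{1+M_jg_j(s-n)}{1+M_jg_j(s)},
\]
\[
\varrho_j(s)=\exp\Big(-\delta_j\int_{-\infty}^s\frac{(\theta_j-1)^2}{\theta_j}\Big),\qquad\lambda_j(s)=\log(e+\delta_j|s-n|)^{-\kappa'} .
\]
Here $\kappa'=\kappa p'/2$; the weight $\lambda_j$ is used only for the class (F$_p$). We have $\int g_j\le2$ and
\[
\delta_j(\theta_j-1)^2/\theta_j\le g_j+g_j(\cdot-n),
\]
so $e^{-4}\le\varrho_j\le1$. We shall use the four weights
\[
\mu_j^{H}=(\varrho_j\theta_j)^{1/2},\qquad \mu_j^{F}=\lambda_j\theta_j^{1/2},\qquad\mu_j^{B}=M_jg_j(\cdot-n),\qquad\mu_j^{0}=(1+\delta_j|\cdot-n|)^{-1/2}.
\]
There are $C_0,N_0$, independent of $j$, $n$ and $j_0$, such that each of these weights satisfies
\begin{equation}\label{moder}
|(\log\mu)'|\le C_0,\qquad \frac{\mu(s)}{\mu(s')}\le e^{C_0}(1+2^j|s-s'|)^{N_0}.
\end{equation}
The first bound is immediate, and it gives the second when $|s-s'|\le1$. For $|s-s'|>1$, note that each factor in $\mu$ either varies by at most a fixed power of $1+|s-s'|$, or has its supremum and infimum within a fixed power of $2^j$ of each other.

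\begin{lemma}\label{mult}
Let $\Omega_j=\{\xi\in\C:\operatorname{dist}(\xi,[2^{j+1},2^{j+2}])<2^{j-1}\}$, let $f\in H^\infty(\Omega_j)$, and let $\mu$ satisfy \eqref{moder}. For $1\le q\le\infty$, the Fourier multiplier with symbol $f$ has norm at most $C\|f\|_\infty$ on $E_j$ with the norm $\|\mu\,\cdot\|_q$. The constant $C$ depends only on $C_0$ and $N_0$.
\end{lemma}

\begin{proof}
Multiply $f$ by $\chi(2^{-j}\xi)$, where $\chi\in C_c^\infty(\frac74,\frac{17}4)$ equals $1$ on $[2,4]$. By Cauchy's estimates, the resulting kernel is $\lesssim\|f\|_\infty2^j(1+2^j|s|)^{-N_0-2}$. Now use \eqref{moder} and Young's inequality.
\end{proof}

Call $z\in\overline{\C_+}$ \emph{near} to $j$ if $2^j\le|\im z|\le2^{j+3}$, and \emph{far} otherwise. Each $z$ is near to at most four indices. If $z$ is far, then $|z+\delta_j+i\xi|\ge2^{j-1}$ on $\Omega_j$. By Lemma~\ref{mult} we can fix $j_0$, independently of $n$, so that for each of our weights and each $q$,
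\begin{equation}\label{far}
\|\mu R_n(z)v\|_q\le2^{-j/2}\|\mu v\|_q\qquad(v\in E_j,\ z\text{ far from }j).
\end{equation}
Since $\min\{n,j\}\ge(j-j_0)/(2\kappa)$, we also have
\begin{equation}\label{ends}
M_jg_j(n)\lesssim(1+n)^{-2}2^{-2j},\qquad\text{and hence}\qquad\theta_j(0)\lesssim M_j^{-1},\quad\theta_j(n)\gtrsim M_j .
\end{equation}

Let $\mathcal P$ be the set of finite products, including the identity, of the operators $R_n(z)/M(|\im z|)$ with $\re z\ge0$. On $E_j$, each $\Pi\in\mathcal P$ is the product of its near factors and its far factors. If $z$ is near, then $M(|\im z|)\ge M_j$. So a product $\Pi'$ of $l\ge1$ near factors satisfies
\begin{equation}\label{near}
|\Pi'v|\le\gamma_l*|v|,\qquad \gamma_l(s)=\frac{\delta_j^ls^{l-1}e^{-\delta_js}}{(l-1)!}\mathbf 1_{s>0}.
\end{equation}
By Stirling's formula, uniformly in $l$,
\begin{equation}\label{gamma}
\int\gamma_l=1,\qquad\gamma_l(s)\lesssim\delta_j(1+\delta_j|s|)^{-1/2}.
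\end{equation}

\subsection{Three norms}

For $v\in E$, put
\[
\|v\|_H^2=\sum_j\|\mu_j^Hv_j\|_2^2,\qquad |v|_F^2=\sum_j\|\mu^F_jv_j\|_2^2,\qquad |v|_B=\sum_j\|\mu_j^Bv_j\|_\infty,
\]
\[
\|v\|_F=\sup_{\Pi\in\mathcal P}|\Pi v|_F,\qquad\|v\|_B=\sup_{\Pi\in\mathcal P}|\Pi v|_B .
\]

\begin{lemma}\label{norms}
For $v\in E$ and $\re z\ge0$, the following estimates hold uniformly in $n$:
\begin{enumerate}
\item[(a)] $\|R_n(z)v\|_H\le M(|\im z|)\|v\|_H$;
\item[(b)] $|v|_F\le\|v\|_F\lesssim|v|_F$;
\item[(c)] $|v|_B\le\|v\|_B\lesssim|v|_B+\sup_j\|\mu^0_jv_j\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on one $E_j$ and drop the index $j$ from the weights.

(a) For far $z$, use \eqref{far} and $M\ge1$. For any $z$ we have $|R_n(z)v|\le u$, where $u=M_j\gamma_1*|v|\in H^1(\R)$ solves $u'+\delta u=|v|$. Since $\varrho'=-\delta\varrho(\theta-1)^2/\theta$,
\[
\varrho\theta\big((u'+\delta u)^2-\delta^2u^2\big)=\varrho\theta\Big(u'+\delta\frac{\theta-1}\theta u\Big)^2+\delta(\varrho u^2)' .
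\]
Integration gives $\|\mu^Hu\|_2\le M_j\|\mu^Hv\|_2$, which suffices for near $z$.

(b) By \eqref{far} and \eqref{near}, it suffices to bound convolution with $\gamma_l$ in the norm $\|\mu^F\cdot\|_2$. We first show that
\begin{equation}\label{lam}
\gamma_l(s-s')\frac{\lambda(s)^2}{\lambda(s')^2}\lesssim\delta,\qquad\int_\R\gamma_l(s-s')\frac{\lambda(s)^2}{\lambda(s')^2}\,ds\lesssim1 .
\end{equation}
The first bound follows from \eqref{gamma} and $\lambda(s)/\lambda(s')\lesssim\log(e+\delta|s-s'|)^{\kappa'}$.

For the second, put $d=\delta|s'-n|$. The case $d\le16$ is trivial, so let $d>16$. Where $\delta|s-n|\ge d^{1/4}$ we have $\lambda(s)\le4^{\kappa'}\lambda(s')$. The remaining interval has length $2d^{1/4}/\delta$, and on it $\gamma_l(s-s')\lesssim\delta d^{-1/2}$. Its contribution is $\lesssim d^{-1/4}\lambda(s')^{-2}\lesssim1$.

By \eqref{gamma}, \eqref{lam} and the Cauchy--Schwarz inequality, the operator with kernel $\gamma_l(s-s')\lambda(s)/\lambda(s')$ has norm
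\[
\lesssim1\ \text{ on }L^2,\qquad\lesssim\delta^{1/2}\ \text{ from }L^1\text{ to }L^2\text{ and from }L^2\text{ to }L^\infty,\qquad\lesssim\delta\ \text{ from }L^1\text{ to }L^\infty .
\]
Moreover,
\[
\theta^{1/2}\le1+(M_jg(\cdot-n))^{1/2},\qquad\theta^{-1/2}\le1+(M_jg)^{1/2},\qquad\|(M_jg)^{1/2}\|_2\le(2/\delta)^{1/2}.
\]
Multiply the kernel by $\theta(s)^{1/2}\theta(s')^{-1/2}$ and expand these upper bounds. The four resulting operators are uniformly bounded on $L^2$, which proves (b).

(c) By \eqref{gamma} and $1+\delta|s'-n|\le(1+\delta|s-n|)(1+\delta|s-s'|)$,
\[
\mu^B(s)\,(\gamma_l*|v|)(s)\lesssim g(s-n)(1+\delta|s-n|)^{1/2}\|\mu^0v\|_1\le\|\mu^0v\|_1 .
\]
Fix $\Pi\in\mathcal P$, and consider $\|\mu^B_j\Pi v_j\|_\infty$. If $\Pi$ has no factor near to $j$, this is at most $\|\mu_j^Bv_j\|_\infty$. If $\Pi$ has both near and far factors, it is $\lesssim2^{-j/2}\|\mu^0_jv_j\|_1$. There remain at most four indices $j$, for which all factors are near, and for these it is $\lesssim\|\mu^0_jv_j\|_1$. Summing over $j$ gives (c).
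\end{proof}

Let $X_n^H$, $X_n^F$ and $X_n^B$ be the completions of $E$ in $\|\cdot\|_H$, $\|\cdot\|_F$ and $\|\cdot\|_B$. The first is a Hilbert space, and the second is isomorphic to one, uniformly in $n$.

Each individual $\Pi\in\mathcal P$ is bounded for $|\cdot|_B$, by \eqref{moder}. Hence a $\|\cdot\|_B$-Cauchy sequence that tends to zero in $|\cdot|_B$ also tends to zero in $\|\cdot\|_B$. All three completions are therefore spaces of tuples of functions of tempered growth.

An operator that commutes with $\mathcal P$ and is bounded for $|\cdot|_F$ or $|\cdot|_B$ has the same bound for $\|\cdot\|_F$ or $\|\cdot\|_B$, respectively. By Lemma~\ref{mult}, $A_n$ is thus bounded on each completion. By the same lemma and the Riesz--Dunford calculus, $e^{-tA_n}=T_n(t)$, and $(1+A_n)^{\pm\tau}$ acts on $E_j$ with symbol $(1+\delta_j+i\xi)^{\pm\tau}$.

Property (i) of Proposition~\ref{single} holds on all three spaces by \eqref{moder}. Property (ii) holds on $X_n^H$ by Lemma~\ref{norms}(a), and on the other two by the definition of their norms.

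\subsection{Proof of Theorem~\ref{main}(b)}

\begin{proof}[Proof of Proposition~\ref{single}]
Fix a Schwartz function $\varphi$ with $\|\varphi\|_2=1$ and Fourier support in $[2,4]$, and put $\varphi_j=2^{j/2}\varphi(2^j\cdot)\in E_j$. By \eqref{moder}, for each of our weights and each $s_0\in\R$,
\begin{equation}\label{bump}
\|\mu^{\pm1}\varphi_j(\cdot-s_0)\|_q\lesssim\mu(s_0)^{\pm1}2^{j(1/2-1/q)} .
\end{equation}
For a scalar sequence $c=(c_j)$ and $v\in E$, define
\[
\iota c=\big(c_j2^{-j\tau}(1+A_n)^\tau\varphi_j\big)_j,\qquad \pi v=\Big(\int_\R v_j\,\overline{\varphi_j(\cdot-n)}\Big)_j .
\]
Then
\begin{equation}\label{diag}
\pi\,T_n(n)(1+A_n)^{-\tau}\iota c=\big(2^{-j\tau}e^{-n/M_j}c_j\big)_j .
\end{equation}
We claim that
\begin{equation}\label{inout}
\|\iota c\|_{X_n}\lesssim\|(\alpha_jc_j)_j\|_{\ell^{p'}},\qquad\|(\beta_j(\pi v)_j)_j\|_{\ell^p}\lesssim\|v\|_{X_n},
\end{equation}
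with the following values:
\[
\begin{array}{llll}
X_n\quad & p\quad & \alpha_j & \beta_j\\ \hline
X_n^H & 2 & M_j^{-1/2} & M_j^{1/2}\\[2pt]
X_n^F & 2 & M_j^{-1/2}\log(e+n/M_j)^{-\kappa'}\quad & M_j^{1/2}\\[2pt]
X_n^B & 1 & 2^{-j/2}(1+n/M_j)^{-1/2} & 2^{j/2}M_j .
\end{array}
\]
The bounds for $\pi$ follow from H\"older's inequality, \eqref{ends}, and \eqref{bump} with $s_0=n$.

For $\iota$, the operator $2^{-j\tau}(1+A_n)^\tau$ is uniformly bounded on $E_j$ by Lemma~\ref{mult}. In the first two rows it then suffices to use \eqref{ends}, \eqref{bump} with $s_0=0$, and Lemma~\ref{norms}(b). In the last row, use Lemma~\ref{norms}(c) together with
\[
\|\mu_j^0\varphi_j\|_1\lesssim\alpha_j,\qquad\|\mu_j^B\varphi_j\|_\infty\lesssim2^{j/2}M_jg_j(n)\lesssim2^{-j}\alpha_j .
\]

For the classes (H), (F$_2$) and (B), take $X_n=X_n^H$, $X_n^F$ and $X_n^B$, respectively. For (F$_p$) with $1<p<2$, take
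\[
X_n=[X_n^B,X_n^F]_\vartheta,\qquad\vartheta=\frac2{p'}=1-\frac1r .
\]
This space has Fourier type $p$, uniformly in $n$. The operators involved are convolutions, so they act consistently on the couple, and (i) and (ii) interpolate with the same constants. The bounds \eqref{inout} interpolate as well, with $\alpha_j=(\alpha_j^B)^{1-\vartheta}(\alpha_j^F)^\vartheta$ and $\beta_j=(\beta_j^B)^{1-\vartheta}(\beta_j^F)^\vartheta$; see \cite[Chapters~4 and~5]{BL}. Since $\vartheta\kappa'=\kappa$, in every case
\[
\beta_j/\alpha_j=2^{j/r}M_j\Lambda_\kappa(n/M_j).
\]
The norm of a diagonal operator from $\ell^{p'}$ to $\ell^p$ is the $\ell^r$-norm of its entries. So \eqref{diag} and \eqref{inout} give
\[
\|T_n(n)(1+A_n)^{-\tau}\|\gtrsim\big\|\big(2^{-j(\tau-1/r)}\,nG_\kappa(n/M_j)\big)_j\big\|_{\ell^r}.
\]
The intervals $[0,2^{j_0}]$ and $[2^{j-1},2^j]$, $j_0<j\le j_0+2\kappa n$, cover $[0,e^{\kappa n}]$. On the one with right endpoint $2^j$ we have $M\le M_j$. By \eqref{G1}, the right side above is therefore $\gtrsim\Phi_\kappa(n)$.
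\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $X$ be the $\ell^2$-sum of the spaces $X_n$, which belongs to the given class. By (i), $T(t)=\bigoplus_ne^{-tA_n}$ is a $C_0$-semigroup with $\|T(t)\|\le e^{C_0t}$. Its generator is $-A=-\bigoplus_nA_n$, which satisfies \eqref{hyp} by (ii). For $t\ge1$ and $n=\lceil t\rceil$, (iii) gives
\[
\|T(t)(1+A)^{-\tau}\|\ge e^{-C_0}\|T(n)(1+A)^{-\tau}\|\gtrsim\Phi_\kappa(n)\gtrsim\Phi_\kappa(t).\qedhere
\]
\end{proof}

\section{Proofs of the corollaries}\label{cors}

\begin{proof}[Proof of Corollary~\ref{corpol}]
Let $s_t=(t\log(t)^{-b})^{1/\beta}$, so that $M(s_t)\asymp t$. For $s\le s_t$ we have $t/M(s)\gtrsim(s_t/(1+s))^{\beta/2}$. By \eqref{G2}, the function in \eqref{Phi} is then
\[
\lesssim t(1+s)^{-\tau}\exp\big(-c(s_t/(1+s))^{\beta/2}\big),
\]
and its $L^r(0,s_t)$-norm is $\lesssim ts_t^{-\sigma}$.

For $s\ge s_t$ the function is $\asymp s^{\beta-\tau}\log(s)^b$. If $\sigma>\beta$, its norm on $(s_t,e^{\kappa t})$ is $\asymp ts_t^{-\sigma}$. If $\sigma=\beta$, this norm is $\asymp\|x\mapsto x^b\|_{L^r(\log s_t,\,\kappa t)}$. The latter has the stated size, and it dominates $ts_t^{-\beta}=\log(t)^b$. If $\sigma<\beta$, the norm grows exponentially. Now apply Theorem~\ref{main}.
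\end{proof}

\begin{proof}[Proof of Corollary~\ref{corcrit}]
Assume \eqref{crit}. Restricting to $(x,2x)$ gives $M(x)\lesssim x^\sigma$ for $x\ge1$, so $M$ is admissible. Take $x=t^{1/(2\sigma)}$. On $(0,x)$ we have $M\lesssim\sqrt t$, so by \eqref{G2} this range contributes $o(1)$ to $\Phi_\kappa(t)$. For large $t$, the rest of the range is covered by $(x,e^x]$ and $(e^x,e^{e^x})$. These also contribute $o(1)$, by \eqref{G2} and \eqref{crit}. Theorem~\ref{main}(a) now gives decay.

Conversely, assume that decay always holds. Suppose first that $M$ is admissible. Then $\Phi_1(t)\to0$ by Theorem~\ref{main}(b). The part of $(x,e^x)$ where $M(s)\le s^{\sigma/2}$ contributes $O(x^{-\sigma/2})$ to the norm in \eqref{crit}. For any $t\ge1$, the part of $(t^{2/\sigma},e^t)$ where $M(s)>s^{\sigma/2}$ contributes $O(\Phi_1(t))$, because $M>t$ there. For large $x$, the intervals corresponding to $t=x^{\sigma/2}$ and $t=x$ cover $(x,e^x)$. This proves \eqref{crit}.

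For general $M$, apply this to the admissible function $\widetilde M(s)=\min\{M(s),(1+s)^{\tau+1}\}$. We obtain $\widetilde M(s)=O(s^\sigma)$. Hence $\widetilde M(s)=M(s)$ for large $s$, and \eqref{crit} holds for $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corlog}]
Substitute $\log(e+s)=x_ty$ in \eqref{Phi}. This gives
\[
\Phi_\kappa(t)\asymp x_t^{\,b+1/r}\Big\|y\mapsto y^b\Lambda_\kappa\big(\tfrac\sigma bx_ty^{-b}\big)e^{-x_tf(y)}\Big\|_{L^r},\qquad f(y)=\sigma\Big(y+\frac{y^{-b}}b\Big).
\]
The norm is taken over an interval that exhausts $(0,\infty)$ as $t\to\infty$. The function $f$ is strictly convex, with a non-degenerate minimum $f(1)=(1+1/b)\sigma$. The factor in front of the exponential differs from $\Lambda_\kappa(x_t)$ by at most a fixed power of $y+1/y$. By Laplace's method, the norm is $\asymp x_t^{-1/(2r)}\Lambda_\kappa(x_t)e^{-x_tf(1)}$.
\end{proof}

\appendix
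\section{Proof of Proposition~\ref{key}}

For $\xi\in[0,1]$ and $|\zeta|\le\frac12$, write $B_\xi(\zeta)=U(1+i\xi+\zeta)$ and $B_\xi=B_\xi(0)$. All these operators commute, and $\|B_\xi\|\le1$. Since $\log(1+s)\ge s-s^2$ for $|s|\le\frac12$,
\begin{equation}\label{A1}
\big\|(e^\zeta B_\xi(\zeta))^l\big\|\le e^{l|\zeta|^2}.
\end{equation}
Let $\alpha(n)\le1$ be the least constant such that $\|B_\xi^ny\|_{L^2(0,1;Y)}\le\alpha(n)\|y\|$ for all $y$, and put $\gamma=1/(2p')$. All implicit constants below depend only on $p$ and $Y$.

\step{Step 1: comparison with an Abel mean.} The derivative at $\zeta=0$ of the function in \eqref{A1}, with $l=n$, is $nB_\xi^n(1-B_\xi)$. Cauchy's estimate on $|\zeta|=1/(2\sqrt n)$ gives $\|B_\xi^n(1-B_\xi)\|\lesssim n^{-1/2}$. Put $k=\sqrt n$. By a Neumann series,
\[
1=\big(1+(k-1)(1-B_\xi)\big)\,\frac1k\sum_{l\ge0}\Big(1-\frac1k\Big)^lB_\xi^l .
\]
Multiplying by $B_\xi^n$ yields
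\begin{equation}\label{A2}
\|B_\xi^ny\|\lesssim\Big\|\frac1k\sum_{l\ge0}\Big(1-\frac1k\Big)^lB_\xi^ly\Big\| .
\end{equation}

\step{Step 2: a dyadic block.} We show that if $d\ge16$ is a power of $2$ and $|c_l|\le1$, then
\begin{equation}\label{A3}
\Big\|\sum_{d\le l<2d}c_lB_\xi^ly\Big\|_{L^2(0,1;Y)}\lesssim d^{1-\gamma}\alpha(d/2)\|y\| .
\end{equation}
Let $q=\lceil\sqrt d\,\rceil$, and divide $[0,1]$ into $q$ closed intervals $J$ of length $1/q$. On one of them, choose $\xi_0$ minimizing $\|B_\xi^{d/2}y\|$, and put $y_0=B_{\xi_0}^{d/2}y$. Then
\begin{equation}\label{A4}
|J|\,\|y_0\|^2\le\int_J\|B_\xi^{d/2}y\|^2\,d\xi .
\end{equation}
Let $\xi=\xi_0+\eta\in J$. The resolvent identity gives $B_\xi=B_{\xi_0}(1-i\eta B_\xi)$ and $B_\xi=B_{\xi_0}(2i\eta)\,(1+i\eta B_\xi)$. Hence
\[
B_\xi^2=B_{\xi_0}(2i\eta)\,(1+\eta^2B_\xi^2)\,B_{\xi_0}.
\]
Since $\|B_{\xi_0}(2i\eta)\|\le1$ and $(1+\eta^2)^{d/2}\le2$, it follows that
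\[
\Big\|\sum_{d\le l<2d}c_lB_\xi^ly\Big\|\le2\Big\|\sum_{0\le l<d}c_{d+l}B_\xi^ly_0\Big\| .
\]
For $l<d$, \eqref{A1} and Cauchy's estimates on $|\zeta|=2/q$ give an expansion
\[
B_\xi^l=e^{-il\eta}\sum_{m\ge0}(iq\eta)^mC_{l,m},\qquad\|C_{l,m}\|\le e^42^{-m},
\]
with $C_{l,m}$ independent of $\eta$.

Fix $m$ and a residue class modulo $q$. The class contains at most $q$ indices $l<d$, and $q\eta$ runs over a subinterval of $[-1,1]$ of length $1$. By \eqref{HY} in the variable $q\eta$, the corresponding part of the sum has $L^2(J;Y)$-norm $\lesssim|J|^{1/2}q^{1/p}2^{-m}\|y_0\|$. Summing over $m$ and the $q$ classes gives the bound $|J|^{1/2}q^{1+1/p}\|y_0\|$, and $q^{1+1/p}\lesssim d^{1-\gamma}$. Now square, use \eqref{A4}, and sum over $J$ to obtain \eqref{A3}.

\step{Step 3: iteration.} Let $\alpha^*(x)=1+\max_{1\le l\le x}l^\gamma\alpha(l)$. Split the sum in \eqref{A2} into the terms with $l<16$, the dyadic blocks with $16\le d\le n^{3/4}$, and the remaining terms, for which $l>n^{3/4}$. On the block starting at $d$ the coefficients $(1-1/k)^l$ are at most $e^{-d/k}$. By \eqref{A3}, and since $1-2\gamma>0$,
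\[
\alpha(n)\lesssim\frac1k+\frac{\alpha^*(n^{3/4})}k\sum_{d\ \mathrm{dyadic}}e^{-d/k}d^{1-2\gamma}+e^{-n^{1/4}}\lesssim n^{-\gamma}\alpha^*(n^{3/4}).
\]
Thus $\alpha^*(x)\le C_1\alpha^*(x^{3/4})$ for all $x\ge1$, with some constant $C_1>1$. After $O(\log\log n)$ iterations, the argument drops from $n$ to below $2$, where $\alpha^*\le2$. Hence $\alpha^*(n)\lesssim\log(e+n)^{\kappa_1}$ for some $\kappa_1>0$, which is the assertion. \qed

\end{document}
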